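\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[4]

\begin{document}

\title[The $x$-$y$ transformation for HOMFLY-PT polynomials]{The $x$-$y$ transformation and topological recursion for HOMFLY-PT polynomials of arbitrary knots}
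\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega_{g,n}$ be the differentials formed from the genus expansion of the coloured HOMFLY-PT polynomials of a framed knot. Gu, Jockers, Klemm and Soroush conjectured that Topological Recursion computes them from $\omega_{0,1}$ and $\omega_{0,2}$. Hock and Shadrin recently confirmed this for torus knots. We show that the conjecture is false in general. If the Alexander polynomial is non-trivial, the recursion fails at $\omega_{0,3}$ in all framings with at most one exception, and for the figure-eight knot there is no exception. We also prove a corrected statement for every knot: all $\omega_{g,n}$ continue to one algebraic curve, where they satisfy the linear and quadratic loop equations for generic framing. The common tool is a formula which expresses $\omega_{g,n}$ as the $x$-$y$ symplectic transform of the loop expansion of the Kontsevich integral.
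\end{abstract}

\maketitle

\section{Introduction}
Topological Recursion (TR) originates in the work of Chekhov, Eynard and Orantin on matrix models \cite{CEO,EO}. It attaches to a \textit{spectral curve} $(\Sigma,x,y,B)$ a family of symmetric differentials $\omega_{g,n}$ on $\Sigma^n$, which in many enumerative problems are the generating series of interest. This article examines whether that is the case for the quantum invariants of knots.

One starts from $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$ and sets, for $I=\{z_1,...,z_n\}$ and $2g+n\geq 2$,
\begin{align}\label{TR}
\omega_{g,n+1}(z,I)=\sum_\alpha\Res_{\zeta\to\alpha}K_\alpha(z,\zeta)\bigg(&\omega_{g-1,n+2}(\zeta,\sigma(\zeta),I)\\\nonumber
&+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\I_1\uplus I_2=I}}\omega_{g_1,|I_1|+1}(\zeta,I_1)\,\omega_{g_2,|I_2|+1}(\sigma(\zeta),I_2)\bigg).
\end{align}
The notation is the following:
\begin{itemize}
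\item $\alpha$ runs over the finitely many zeros of $dx$, assumed to be simple.
\item $\sigma$ is the non-trivial involution near $\alpha$ which preserves $x$.
\item $K_\alpha(z,\zeta)=\frac12\int_{\sigma(\zeta)}^\zeta B(z,\cdot)\big/\big(\omega_{0,1}(\zeta)-\omega_{0,1}(\sigma(\zeta))\big)$.
\item The prime excludes the terms containing $\omega_{0,1}$.
\end{itemize}
Formula \eqref{TR} makes two assertions \cite{BEO}. The local one is that the principal part at each $\alpha$ is that of the corresponding residue. It follows from the \textit{linear and quadratic loop equations}, recalled in Sec.~\ref{Sec.loop}. The global one is that nothing has to be added to these residues. If only the loop equations hold, one speaks of \textit{blobbed} TR \cite{BS}.

\subsection{Knots and Spectral Curves}
Let $\K\subset S^3$ be a knot with framing $f\in\Z$, where $f=0$ is the Seifert framing. We write
\begin{align*}
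q=v^2=e^\hbar,\qquad a=e^{t/2},\qquad X=e^x,\qquad \varsigma(u)=e^{u/2}-e^{-u/2},\qquad S(u)=\frac{\varsigma(u)}{u}.
\end{align*}
The unnormalised coloured HOMFLY-PT polynomial $H_\lambda(\K,f)\in\Q(v)[a^{\pm1}]$ becomes at $t=N\hbar$ the quantum $\mathfrak{gl}_N$ invariant of $\K$ coloured by the partition $\lambda$. Define a linear form on symmetric functions by $\langle s_\lambda\rangle=H_\lambda(\K,f)$, with $s_\lambda$ the Schur function. The cumulants of the power sums $p_k$ are the correlators of Ooguri and Vafa \cite{OV},
\begin{align}\label{Wdef}
\sum_{g\geq0}\hbar^{2g-2+n}W_{g,n}:=\sum_{k_1,...,k_n\geq1}\langle p_{k_1},...,p_{k_n}\rangle_c\prod_{i=1}^nX_i^{k_i}+\frac{\delta_{n,2}X_1X_2}{(X_1-X_2)^2},
\end{align}
and we put $\omega_{g,n}:=W_{g,n}\,dx_1...dx_n$. We write $\hat W_{g,n}$ when the last term of \eqref{Wdef} is omitted.

Aganagic and Vafa \cite{AV} interpreted $y=W_{0,1}(x)$ as a mirror curve attached to $\K$, expected to agree with the augmentation curve of knot contact homology \cite{AENV,Ng}. Gu, Jockers, Klemm and Soroush \cite{GJKS} then \textit{conjectured that, for every knot, TR on this curve with the annulus kernel $B=\omega_{0,2}$ produces all $\omega_{g,n}$}. We read the conjecture in its weakest form, in which the framing may be chosen depending on the knot. The previous results are of two kinds:
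\begin{itemize}
\item Torus knots: Brini, Eynard and Mari\~no \cite{BEM} proposed a recursion on an auxiliary curve, which is proved in \cite{BEO,DKPSS}. From it, Hock and Shadrin \cite{HS} deduced the conjecture for the $(r,s)$ torus knot in the spectral framing $rs$.
\item General knots: the polynomials $H_\lambda$ are $q$-holonomic \cite{GLL}. Their difference equations are related to knot contact homology by Ekholm and Ng \cite{EN} and by Webster and Zaimi \cite{WZ}.
\end{itemize}
To our knowledge, neither the conjecture nor its local part has been decided for any hyperbolic knot.

\subsection{Main Theorems}
We say that $\omega_{0,3}$ has \textit{finite rank} if $W_{0,3}$ is a finite sum of products $F(X_1)F'(X_2,X_3)$. This is necessary for \eqref{TR}, since a residue involves only finitely many Laurent coefficients of $K_\alpha(z,\zeta)$ in $\zeta$. The condition does not depend on the curve, on the kernel, or on weights given to the ramification points. The following theorem therefore applies to all such variants of the recursion.

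\begin{theorem}\label{Thm:fail}
Let $\K$ be a knot with Alexander polynomial $\Delta\neq1$. There is at most one framing in which $\omega_{0,3}$ has finite rank, and it is not $f=0$. If $\K$ is amphichiral, there is none. In particular, the conjecture of \cite{GJKS} fails for the figure-eight knot in every framing.
\end{theorem}

For a non-trivial torus knot, the framing used in \cite{HS} is thus the only possible one. Theorem~\ref{Thm:fail} does not determine which other chiral knots have an exceptional framing, and it does not cover $\Delta=1$. The local part of the conjecture, in contrast, needs no assumption on the knot.

\begin{theorem}\label{Thm:loop}
Let $\K$ be any knot and let $a\in\CC$ be transcendental. There exist a compact Riemann surface $\Sigma$ with a point $o$, meromorphic functions $X_0,Y$, a finite set $\cE\subset\Sigma$ and an algebraic curve $\cP\subset\Sigma^2$ such that the following holds for every framing $f$, with $X=X_0(aY)^{-f}$ and $y=\log Y$.
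\begin{enumerate}
\item $X$ is a local coordinate at $o$, and $W_{0,1}=y$. Every other $\omega_{g,n}$ is the expansion of a meromorphic differential on $\Sigma^n$. For $2g-2+n>0$, it has poles only where $dx(z_i)=0$, $z_i\in\cE$ or $(z_i,z_j)\in\cP$.
\item The linear and quadratic loop equations hold for all $g,n$ at every simple zero $\alpha\notin\cE$ of $dx$. Hence the principal part of $\omega_{g,n+1}$ at $\alpha$ is that of the residue at $\alpha$ in \eqref{TR}.
\item For all but finitely many $f$, part (2) applies to every zero of $dx$ which is not a zero of $dy$.
\end{enumerate}
\end{theorem}

Both proofs use the $x$-$y$ symplectic transformation \cite{BDKS,BCGLS,ABDKS} in the simple form found by Hock \cite{Hock}. In that form, the graph weights are differences of primitives at additively shifted arguments. We observe that the same expressions describe how the logarithm of the Kontsevich integral changes when ribbons are added to $\lambda$. This gives a closed formula for all $W_{g,n}$ (Theorem~\ref{Thm:xy}), without assuming TR on either side. Its graph weights do not depend on the framing.

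Sec.~\ref{Sec.xy} derives this functional relation and illustrates it by examples. Sec.~\ref{Sec.fail} deduces Theorem~\ref{Thm:fail} from the case $(g,n)=(0,3)$. In Sec.~\ref{Sec.cont}, we construct $\Sigma$ from a braid, continue the correlators in one framing, and pass to all framings by the functional relation. Sec.~\ref{Sec.loop} proves the loop equations. A computation with braids is deferred to Appendix~\ref{AppA}.

\section{The functional relation for knots}\label{Sec.xy}
Throughout this section, $t$ is a formal variable and $\Q(a)\subset\Q((t))$. We denote the unknot by $\bigcirc$ and normalise $\Delta(1)=1$, $\Delta(u^{-1})=\Delta(u)$. For a partition $\lambda$, put
\begin{align*}
\ell_i=\hbar\big(\lambda_i-i+\tfrac12\big),\qquad \nu_\lambda=\sum_{i\geq1}\big(\delta_{\ell_i}-\delta_{\hbar(1/2-i)}\big).
\end{align*}
The signed measure $\nu_\lambda$ has finite support and total mass zero.

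\subsection{The dual correlators}
We start from the $\mathfrak{gl}_N$ case of Rozansky's loop expansion \cite{Roz}, and recall its derivation.

\begin{lemma}\label{lem:Kont}
There are symmetric series $C_{g,n}\in\Q[[y_1,...,y_n]]$, depending only on $\K$, such that for $t=N\hbar$ and all $\lambda$ with at most $N$ rows
\begin{align}\label{Kont}
\frac{H_\lambda(\K,0)}{H_\lambda(\bigcirc,0)}=\exp\bigg(\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}\sum_{i_1,...,i_n=1}^NC_{g,n}\big(\ell_{i_1}+\tfrac t2,...,\ell_{i_n}+\tfrac t2\big)\bigg).
\end{align}
Moreover, $C_{0,1}=0$ and $C_{0,2}=-\log\Delta(e^{y_1-y_2})$.
\end{lemma}
\begin{proof}
The Kontsevich integral of $(\K,0)$, divided by that of the unknot, is group-like and has no term of degree one. The $\mathfrak{gl}_N$ weight system sends it to a central element whose eigenvalue is the lhs of \eqref{Kont} \cite{BN,LM}. By the Duflo isomorphism, this eigenvalue is obtained by applying the inverse wheeling map \cite{BLT} and evaluating at $\lambda+\rho$, where $\hbar(\lambda_i+\rho_i)=\ell_i+t/2$. The inverse wheeling map is a coalgebra isomorphism followed by gluing an exponential of wheels. Its result is therefore the exponential of a series of connected uni-trivalent graphs.

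A connected graph with first Betti number $b_1$ and $L$ legs has degree $b_1-1+L$. Its weight is a signed sum over orientable thickenings, in which a boundary component with $m\geq0$ legs contributes $\sum_i(\lambda_i+\rho_i)^m$ \cite{BN}. A thickening of genus $g$ with $n$ boundary components has $2g-2+n=b_1-1$. This gives \eqref{Kont}.

Trees of degree greater than one vanish by antisymmetry, so $C_{0,1}=0$. The non-zero graphs with $b_1=1$ are even wheels, so $C_{0,2}$ is an even series in $y_1-y_2$ without constant term. For $N=2$, the lhs is the normalised coloured Jones polynomial. By the Melvin--Morton--Rozansky theorem \cite{BNG}, its $\hbar^0$-term at fixed $\ell_1-\ell_2$ is $1/\Delta(e^{\ell_1-\ell_2})$. This determines $C_{0,2}$.
\end{proof}

Split each sum over $i$ in \eqref{Kont} into an integral against $\nu_\lambda$ and the contribution of the empty partition,
\begin{align*}
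\sum_{i=1}^N\phi\big(\tfrac t2+\hbar(\tfrac12-i)\big)=\frac1\hbar\int_{-t/2}^{t/2}\frac{1}{S(\hbar\partial_y)}\phi(y)\,dy.
\end{align*}
The terms without $\nu_\lambda$ add up to zero because $H_\emptyset=1$. One unit of framing multiplies $H_\lambda$ by $a^{|\lambda|}q^{\sum_{(i,j)\in\lambda}(j-i)}$. Consequently,
\begin{align}\label{HC}
H_\lambda(\K,f)&=H_\lambda(\bigcirc,0)\,e^{\mathcal C(\nu_\lambda)},\\\nonumber
\mathcal C(\nu)&:=\frac f{2\hbar}\int(y^2+ty)\,d\nu+\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}\int\tilde C_{g,n}\,d\nu^{\otimes n},
\end{align}
with series $\tilde C_{g,n}\in\Q[[t,y_1,...,y_n]]$ satisfying
\begin{align}\label{Ct}
\tilde C_{g,n}=C_{g,n}+\mathcal O(t),\qquad \tilde C_{0,1}=-t\log\Delta(e^y)+\mathcal O(t^2).
\end{align}
Since \eqref{HC} holds at $t=N\hbar$ for all large $N$, it holds for independent $t$ and $\hbar$.

\begin{definition}\label{def:dual}
The dual correlators $W_n^\vee=\sum_g\hbar^{2g-2+n}W^\vee_{g,n}$ are
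\begin{align*}
W^\vee_n:=&\sum_{g\geq0}\hbar^{2g-2+n}\partial_{y_1}...\partial_{y_n}\tilde C_{g,n}+\frac{\delta_{n,2}}{\varsigma(y_1-y_2)^2}\\
&+\frac{\delta_{n,1}}\hbar\bigg(f\big(y_1+\tfrac t2\big)+\frac1{S(\hbar\partial_{y_1})}\log\frac{\varsigma(y_1+t)}{\varsigma(y_1)}\bigg).
\end{align*}
We abbreviate $\xi:=W^\vee_{0,1}$.
\end{definition}
Only $\xi$ depends on $f$, and $e^{-\xi(y)}\in\Q((t))[[y]]$ has a simple zero at $y=0$. The correction by $1/S(\hbar\partial_y)$ is the one known from logarithmic TR \cite{HockLog,LogTR}.

We now take over the graphs and weights of \cite{Hock}.
\begin{definition}\label{def:graph}
Let $\mathcal G_n$ be the set of connected bipartite graphs with white vertices labelled $1,...,n$ and unlabelled black vertices of valence $\geq2$. Multiple edges are allowed. A black vertex is described by the multiset $I$ of its neighbours and has the weight
\begin{align*}
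\hat c_I:=\bigg(\prod_{i\in I}\hbar k_iS(\hbar k_i\partial_{y_i})\bigg)W^\vee_{|I|}(y_I).
\end{align*}
Repeated variables are identified after differentiation. For $I=\{j,j\}$, we first subtract $(y-y')^{-2}$ from $W_2^\vee(y,y')$. We define $G_n=\sum_g\hbar^{2g-2+n}G_{g,n}$ by
\begin{align*}
G_n:=\prod_{i=1}^n\frac{\exp\big(\hbar k_iS(\hbar k_i\partial_{y_i})W_1^\vee(y_i)-k_i\xi(y_i)\big)}{\hbar k_i}\sum_{\Gamma\in\mathcal G_n}\frac1{|\mathrm{Aut}(\Gamma)|}\prod_{I\in\Gamma}\hat c_I.
\end{align*}
\end{definition}
We have $G_{0,1}=1/k_1$. Every other $G_{g,n}$ is a polynomial in the $k_i$, the dual correlators and their derivatives. It involves $\xi$ only through $\xi'',\xi^{(4)},...$, so it is independent of $f$. Counting powers of $\hbar$ also shows that
\begin{align}\label{triang}
G_{g,n}=W^\vee_{g,n}+\big(\text{terms in }W^\vee_{g',n'}\text{ with }2g'+n'<2g+n\big).
\end{align}

\subsection{Statement and proof of the relation}
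With $J=\{2,...,n\}$, put
\begin{align*}
Q_{g,n}:=\hat W_{g-1,n+1}(x_1,x_1,x_J)+\sum_{\substack{g_1+g_2=g\\J_1\uplus J_2=J}}W_{g_1,|J_1|+1}(x_1,x_{J_1})W_{g_2,|J_2|+1}(x_1,x_{J_2}).
\end{align*}

\begin{theorem}\label{Thm:xy}
Let $x_i=-\xi(y_i)$ and $\hat O_i:=\sum_{m\geq0}\partial_{x_i}^m\,\frac{dy_i}{dx_i}\,[k_i^m]$. Then $W_{0,1}=y$, and for $(g,n)\neq(0,1)$
\begin{align}\label{xy}
W_{g,n}&=\hat O_1...\hat O_n\,G_{g,n},\\\label{xyQ}
\partial_{x_1}Q_{g,n}&=2\,\partial_{x_1}\hat O_1...\hat O_n\,(y_1G_{g,n}).
\end{align}
\end{theorem}
The proof adapts the vertex operator computations of \cite{OP,BDKS}, and it reaches the formula through its Laplace transform, as in \cite{HockLaplace}.

\begin{proof}
For $k>0$, let $\alpha_k$ be multiplication by $p_k$ and $\alpha_{-k}=k\,\partial/\partial p_k$. Set $\alpha_0=0$ and $\mathcal L_k=\frac12\sum_{j}\alpha_j\alpha_{k-j}$. For $k\neq0$, the boson-fermion correspondence \cite{OP} gives
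\begin{align}\label{MN}
\alpha_ks_\lambda=\sum_{i\geq1}s_{\lambda+ke_i},\qquad \hbar\mathcal L_ks_\lambda=\sum_{i\geq1}\big(\ell_i+\tfrac{\hbar k}2\big)s_{\lambda+ke_i}.
\end{align}
Here $s_\lambda$, and likewise $H_\lambda$, is extended antisymmetrically in the $\ell_j$, so that both sums are finite.

\textit{Step 1: one operator.} Write $y^\pm=y\pm\hbar k/2$ and
\begin{align*}
U_k(y;\nu):=\frac1{\varsigma(\hbar k)}\prod_{c}\bigg(\frac{\varsigma(y+t+\hbar c)}{\varsigma(y+\hbar c)}\bigg)^{\sgn k}\exp\int\log\frac{\varsigma(y^+-\ell)}{\varsigma(y^--\ell)}\,d\nu(\ell),
\end{align*}
where $c$ runs in unit steps from $\frac{1-|k|}2$ to $\frac{|k|-1}2$. For $t=N\hbar$ with $N$ large, telescoping yields
\begin{align*}
U_k(y;\nu_\lambda)=\frac1{\varsigma(\hbar k)}\prod_{j=1}^N\frac{\varsigma(y^+-\ell_j)}{\varsigma(y^--\ell_j)}.
\end{align*}
By Weyl's formula, $H_\lambda(\bigcirc,0)$ is proportional to $\prod_{i<j\leq N}\varsigma(\ell_i-\ell_j)$. Hence the $t$-independent poles of $U_k(y;\nu_\lambda)$ near $y=0$ are simple, lie at $y^-=\ell_i$, and have the residues $H_{\lambda+ke_i}(\bigcirc,0)/H_\lambda(\bigcirc,0)$. This is an identity of rational functions of $a$, so it holds for independent $t$. After multiplication by any power series in $y$ and $\hbar$, the sum of the residues at these poles is the formal residue at $y=0$ of the $\hbar$-expansion.

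\textit{Step 2: several operators.} For non-zero integers $k_1,...,k_n$, let $\varepsilon_j=\delta_{y_j^+}-\delta_{y_j^-}$ and
\begin{align*}
\mathcal I_n(\nu):=e^{\mathcal C(\nu+\varepsilon_1+...+\varepsilon_n)}\prod_{i=1}^nU_{k_i}\Big(y_i;\nu+\sum_{j>i}\varepsilon_j\Big).
\end{align*}
We expand first in $\hbar$ and then in the regime $|t|\gg|y_1|\gg...\gg|y_n|$. We have
$\mathcal I_n(\nu_\lambda)=U_{k_n}(y_n;\nu_\lambda)\,\mathcal I_{n-1}(\nu_\lambda+\varepsilon_n)$,
where the second factor is a power series in $y_n$. At $y_n^-=\ell_i$, the measure $\nu_\lambda+\varepsilon_n$ equals $\nu_{\lambda+k_ne_i}$. Step 1, \eqref{HC} and \eqref{MN} thus give by induction
\begin{align}\label{res}
\langle\alpha_{k_1}...\alpha_{k_n}s_\lambda\rangle=H_\lambda(\bigcirc,0)\Res_{y_1=0}...\Res_{y_n=0}\mathcal I_n(\nu_\lambda)\,dy_1...dy_n.
\end{align}

\textit{Step 3: cumulants.} Take $\lambda=\emptyset$. The product over $c$ in $U_k$ equals
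\begin{align*}
\exp\bigg(k\frac{S(\hbar k\partial_y)}{S(\hbar\partial_y)}\log\frac{\varsigma(y+t)}{\varsigma(y)}\bigg).
\end{align*}
Moreover, $\partial_y\partial_{y'}\log\varsigma(y-y')=\varsigma(y-y')^{-2}$ and
\begin{align*}
\frac1{\varsigma(\hbar k)}=\frac1{\hbar k}\exp\bigg(\frac12\int_{y^-}^{y^+}\!\!\int_{y^-}^{y^+}\Big(\frac1{\varsigma(u-u')^2}-\frac1{(u-u')^2}\Big)du\,du'\bigg).
\end{align*}
Comparing with Definition~\ref{def:dual}, we find
\begin{align*}
\mathcal I_n(0)=\prod_{i=1}^n\frac1{\hbar k_i}\cdot\exp\bigg(\sum_{m\geq1}\frac1{m!}\sum_{i_1,...,i_m=1}^n\int_{y_{i_1}^-}^{y_{i_1}^+}\!...\int_{y_{i_m}^-}^{y_{i_m}^+}W_m^\vee\bigg),
\end{align*}
with the double pole subtracted for $m=2$, $i_1=i_2$. Integration from $y^-$ to $y^+$ is the operator $\hbar kS(\hbar k\partial_y)$. Expanding the terms with $m\geq2$ therefore produces all graphs of Definition~\ref{def:graph} together with their disjoint unions. Passing to cumulants in \eqref{res} keeps the connected ones:
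\begin{align}\label{cum}
\langle\alpha_{k_1},...,\alpha_{k_n}\rangle_c=\Res_{y_1=0}...\Res_{y_n=0}G_n\prod_{i=1}^nX_i^{-k_i}dy_i.
\end{align}

For $(g,n)=(0,1)$, the rhs is $\frac1k\Res X^{-k}dy=[X^k]y$. In all other cases, changing variables from $y_i$ to $X_i$ shows that it is the coefficient of $\prod_iX_i^{k_i}$ on the rhs of \eqref{xy}. On the lhs of \eqref{cum}, $\alpha_{-k}$ is a derivation. A cumulant with a negative index thus vanishes, except for $\langle\alpha_{-k},\alpha_k\rangle_c=k$, and these exceptions sum to $X_1X_2/(X_1-X_2)^2$. So \eqref{xy} holds for all coefficients with $k_1,...,k_n\neq0$.

\textit{Step 4: zero modes.} If $n\geq2$ and $k_i=0$, only graphs in which the vertex $i$ is univalent contribute. The variable $y_i$ then occurs in a single dual correlator, so $G_{g,n}$ is the $y_i$-derivative of an iterated Laurent series. The same is true of $G_{g,1}|_{k=0}=W^\vee_{g,1}$ for $g\geq1$. The residue vanishes in both cases, as does the coefficient of $X_i^0$ in $W_{g,n}$. This proves \eqref{xy}.

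\textit{Step 5: the quadratic relation.} By \eqref{MN}, replacing $\alpha_{k_1}$ by $\hbar\mathcal L_{k_1}$ inserts a factor $y_1$ into \eqref{res} and \eqref{cum}. For $k_1\neq 0$, the operator $2\mathcal L_{k_1}$ is a coefficient of the normally ordered square of $\sum_k\alpha_kX_1^k$. The formula for cumulants of a product then identifies $2\langle\hbar\mathcal L_{k_1},\alpha_{k_2},...,\alpha_{k_n}\rangle_c$ with the coefficient of $\prod_iX_i^{k_i}$ in $\sum_g\hbar^{2g-2+n}Q_{g,n}$. The coefficients with $k_j=0$, $j\geq2$, vanish on both sides as in Step 4. Those with $k_1=0$ are removed by $\partial_{x_1}$. This proves \eqref{xyQ}.
\end{proof}

\subsection{Examples}
\subsubsection{$(g,n)=(0,1)$ and $(0,2)$}
Formula \eqref{xy} gives $\omega_{0,2}=W^\vee_{0,2}\,dy_1dy_2$. Define the even meromorphic function
\begin{align*}
\kappa(y):=\frac1{\varsigma(y)^2}+\partial_y^2\log\Delta(e^y).
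\end{align*}
Both $\xi'$ and $W_{0,2}^\vee$ are quotients of power series in $t$ and the $y_i$. By \eqref{Ct}, their expansions in $t$ begin with
\begin{align}\label{lead}
\xi'(y)=f-t\,\kappa(y)+\mathcal O(t^2),\qquad W^\vee_{0,2}=\kappa(y_1-y_2)+\mathcal O(t).
\end{align}
The first of these parallels the formula of Diogo and Ekholm \cite{DE} for $\Delta$ in terms of the augmentation curve.

\subsubsection{$(g,n)=(0,3)$}
Four trees contribute, one with a trivalent black vertex and three with two bivalent ones. With $\{i,j,l\}=\{1,2,3\}$, they give
\begin{align}\label{W03}
\eta_f:=\frac{\omega_{0,3}}{dy_1dy_2dy_3}=W^\vee_{0,3}-\sum_{i=1}^3\partial_{y_i}\frac{W^\vee_{0,2}(y_i,y_j)W^\vee_{0,2}(y_i,y_l)}{\xi'(y_i)}.
\end{align}

\subsubsection{Verification for $(g,n)=(1,1)$ with the unknot}
For $f=0$, we have $e^y=\frac{1-X/a}{1-aX}$ and $G_{1,1}=\frac1{24}\big((k^2-1)\xi''-k\big)$. Since $\xi'$ is a linear combination of $X^{-1},1,X$, the first term does not contribute to \eqref{cum}. The second gives $-\frac k{24}(a^k-a^{-k})$ for $k>0$. This is the coefficient of $\hbar$ in the known value $\langle p_k\rangle=(a^k-a^{-k})/\varsigma(\hbar k)$.

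\section{Failure of the recursion}\label{Sec.fail}
We say that $F(y_1,y_2,y_3)$ has rank at most $r$ if
\begin{align}\label{det}
\det\big(F(u_i,w_j,w_j')\big)_{i,j=0}^r=0
\end{align}
in independent variables. This makes sense both for meromorphic functions and for quotients of formal power series. A sum of $r$ products $F'(y_1)F''(y_2,y_3)$ has rank at most $r$.

\begin{lemma}\label{lem:rank}
Let $\Delta\neq1$ and let $h\neq0$ be meromorphic on $\CC$. Then
\begin{align*}
T[h]:=\sum_{i=1}^3\partial_{y_i}\big(h(y_i)\kappa(y_i-y_j)\kappa(y_i-y_l)\big)
\end{align*}
does not have finite rank.
\end{lemma}
\begin{proof}
Suppose that \eqref{det} holds for $T[h]$, with $r$ minimal. Give generic values to the variables with indices $1,...,r$ and expand the determinant. This writes $T[h]$ as a finite sum of products of meromorphic functions of $y_1$ and of $(y_2,y_3)$. Such a sum has no pole along any hyperplane $y_1-y_2=\gamma$.

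All poles of $\kappa$ are double. The leading coefficient is $1$ at the points of $2\pi i\Z$, and $-m$ at the logarithms of a root of $\Delta$ of multiplicity $m$. Let $e^\gamma$ be such a root. The only term of $T[h]$ which can have a third order pole along $y_1-y_2=\gamma$ is
\begin{align*}
\kappa'(y_1-y_2)\big(h(y_1)\kappa(y_1-y_3)-h(y_2)\kappa(y_2-y_3)\big).
\end{align*}
The bracket must vanish there, so $h(y+\gamma)\kappa(u+\gamma)=h(y)\kappa(u)$ for all $y,u$. Therefore $\kappa(u+\gamma)=c\,\kappa(u)$ with a constant $c$.

Comparing the poles at $u=0$ gives $c=-m$. At $u=-\gamma$, we get $1=-cm$ because $\kappa$ is even. Hence $c=-1$, and $\kappa$ has the period $2\gamma$. Its pole at $2\gamma$ then has leading coefficient $1$, which forces $e^\gamma=\pm1$. This is impossible, since $\Delta(1)$ and $\Delta(-1)$ are odd integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:fail}]
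If $\omega_{0,3}$ has finite rank in the framing $f$, then so has $\eta_f$, because the substitution $X_i=e^{-\xi(y_i)}$ acts on each variable separately. By \eqref{W03}, $\eta_f$ lies in the field of fractions of $\Q[[t,y_1,y_2,y_3]]$, which carries the $t$-adic valuation. Taking the lowest order in $t$ of \eqref{det} shows that the leading coefficient of an element of finite rank has finite rank.

The series $W^\vee_{0,3}$ is regular in $t$ and independent of $f$. Inserting \eqref{lead} into \eqref{W03} therefore gives
\begin{align*}
\eta_0=\frac1t\,T[1/\kappa]+\mathcal O(1),\qquad \eta_f-\eta_{f'}=\Big(\frac1{f'}-\frac1f\Big)T[1]+\mathcal O(t)\quad\text{for }f,f'\neq0.
\end{align*}
By Lemma~\ref{lem:rank}, the first formula excludes $f=0$. The second shows that $\eta_f$ and $\eta_{f'}$ cannot both be finite sums of products when $f\neq f'$.

The mirror image $\bar\K$ satisfies $H_\lambda(\bar\K,-f)(a,v)=H_\lambda(\K,f)(a^{-1},v^{-1})$, and $H_\lambda$ does not depend on the orientation of the knot. For an amphichiral knot, the set of framings of finite rank is thus invariant under $f\to-f$. It has at most one element and does not contain $0$, so it is empty. The figure-eight knot is amphichiral with $\Delta(u)=3-u-u^{-1}$.
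\end{proof}

\section{Meromorphic continuation}\label{Sec.cont}
We derive Schwinger--Dyson equations from a braid and show that they have a non-degenerate classical solution. The operators below move a thin strand between two coloured strands. Their counterparts for exterior powers appear in the work of Webster and Zaimi \cite{WZ}, following Gaiotto, Kannagi and Sanjurjo, where the classical limit is identified with knot contact homology.

\subsection{Schwinger--Dyson equations}
Fix $N$ and $a=v^N$. Let $V$ be the vector representation of $U_v(\mathfrak{gl}_N)$, let $\mathcal S^k\subset V^{\otimes k}$ be its quantum symmetric powers, and put $\mathcal S=\bigoplus_k\mathcal S^k$. Let $\sm:\mathcal S^k\otimes V\to\mathcal S^{k+1}$ be the projection, and let $\sd:\mathcal S^k\to\mathcal S^{k-1}\otimes V$ be $(q^k-1)$ times the inclusion.

The braid group on $b$ strands, with generators $\beta_p$, acts on $\mathcal H=\mathcal S^{\otimes b}$. The map $\sd_j:\mathcal H\to\mathcal H\otimes V$ applies $\sd$ to the $j^{\text{th}}$ factor and carries $V$ to the right, over the remaining factors. The map $\sm_i:\mathcal H\otimes V\to\mathcal H$ carries $V$ back along the same route to the $i^{\text{th}}$ factor and applies $\sm$. We regard $(\sd_j)$ as a row and $(\sm_i)$ as a column, and we set
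\begin{align*}
A_{ij}:=\sm_i\sd_j,\qquad\mu_i:=1+A_{ii}.
\end{align*}
Thus $\mu_i=q^{k_i}$, where $k_i$ is the degree in the $i^{\text{th}}$ factor. Let $\F$ be the free $\Z[v^{\pm1},a^{\pm1}]$-algebra on symbols $A_{ij}$, with the $\mu_i$ inverted. It acts on $\mathcal H$.

\begin{lemma}\label{lem:tech}
The following hold, with all data independent of $N$.
\begin{enumerate}
\item The partial quantum trace of $\sd_j\sm_i$ over $V$ is $\check A_{ij}$, where $\check A_{ij}:=a^{\sgn(i-j)}A_{ij}$ for $i\neq j$ and $\check A_{ii}:=v(a\mu_i-a^{-1})$.
\item There is a homomorphism $\D:\F\to\mathrm{Mat}_b(\F)$ such that $\D_{jp}(u)\equiv\delta_{jp}u$ modulo $v-1$ and $\sd_ju=\sum_p(\D_{jp}(u)\otimes1)\sd_p$.
\item For $\gamma=\beta_p^{\pm1}$, we have $\sd\gamma=(\gamma\otimes1)\sd R_\gamma$ and $\sm(\gamma\otimes1)=\gamma L_\gamma\sm$. These matrices differ from the identity only in the rows and columns $p,p+1$, where
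\begin{align*}
R_{\beta_p}&=\begin{pmatrix}q^{-1}A_{p,p+1}&1\\q^{-1}&0\end{pmatrix},&
L_{\beta_p}&=\begin{pmatrix}-qA_{p+1,p}\mu_p^{-1}&q\\1&0\end{pmatrix},\\
R_{\beta_p^{-1}}&=\begin{pmatrix}0&q\\1&-q\mu_{p+1}^{-1}A_{p+1,p}\end{pmatrix},&
L_{\beta_p^{-1}}&=\begin{pmatrix}0&1\\q^{-1}&q^{-1}A_{p,p+1}\end{pmatrix}.
\end{align*}
The substitution $A\mapsto L_\gamma AR_\gamma$ exchanges $\mu_p$ and $\mu_{p+1}$ in $\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is shown in Appendix~\ref{AppA}.
\end{proof}

Let $\beta$ be a word with letters $\gamma_1,...,\gamma_e$, of which $\gamma_1$ acts first. Put $A^{(0)}=A$, and let $A^{(k)}$ be $L_{\gamma_k}AR_{\gamma_k}$ evaluated at $A^{(k-1)}$. Iterating part (3) gives
\begin{align}\label{Rbeta}
\sd\beta=(\beta\otimes1)\sd R_\beta,\qquad R_\beta:=R_{\gamma_1}(A^{(0)})...R_{\gamma_e}(A^{(e-1)}).
\end{align}
With formal variables $\theta_j$, the operator $P=\prod_j\theta_j^{k_j}$ and the quantum trace $\Tr$, define
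\begin{align*}
\E[u]:=\frac{\Tr_{\mathcal H}(P\beta u)}{\Tr_{\mathcal H}(P\beta)},\qquad u\in\F.
\end{align*}
By cyclicity, $\Tr_{\mathcal H}(P\beta A_{ij}u)=\Tr_{\mathcal H\otimes V}(\sd_juP\beta\sm_i)$. Move $\sd_j$ to the right, using part (2), the relation $\sd_pP=\theta_p(P\otimes1)\sd_p$ and \eqref{Rbeta}. Then take the partial trace by part (1). The result is
\begin{align}\label{SD}
\E[A_{ij}u]=\sum_p\E\big[\Theta_{ip}\D_{jp}(u)\big],\qquad\Theta_{ip}:=\theta_p\sum_{l,r}\D_{lr}\big((R_\beta)_{lp}\big)\check A_{ir}.
\end{align}

Every $u\in\F$ is a constant plus a sum $\sum A_{ij}u_{ij}$, because $\mu_i^{-1}=1-A_{ii}\mu_i^{-1}$. Hence \eqref{SD} determines $\E[u]$ order by order in $\theta$, as the specialisation of an $N$-independent series in $\Z[v^{\pm1},a^{\pm1}][[\theta]]$. From now on, $\E[u]=\sum_k\hbar^k\E_k[u]$ denotes this series, expanded at fixed $a$. It satisfies \eqref{SD}, since all its specialisations do.

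For $v=1$ and commuting entries, consider the equation
\begin{align}\label{fix}
A=\check A\,R_\beta(A)\diag(\theta_1,...,\theta_b).
\end{align}
Up to normalisation, this is one of the relations of knot contact homology \cite{Ng}. It has a unique solution $A^*$ in power series in $\theta$ without constant term. Let $\mathcal J$ be the Jacobian matrix of the rhs at $A^*$, and let $\delta=\det(1-\mathcal J)=1+\mathcal O(\theta)$. By the Jacobian criterion, the entries of $A^*$ are algebraic over $\Q(a,\theta)$. Differentiating \eqref{fix} shows that the ring
\begin{align*}
\mathcal R:=\Q(a)\big[\theta_j,A^*_{ij},1/\mu_i^*,1/\delta\big]\subset\Q(a)[[\theta]]
\end{align*}
is closed under the derivatives $\partial_{\theta_j}$.

\begin{proposition}\label{prop:SD}
For all $u\in\F$ and $k\geq0$, we have $\E_k[u]\in\mathcal R$. Moreover, $\E_0[u]=u(A^*)|_{v=1}$.
\end{proposition}
\begin{proof}
Let $\F_0$ be the algebra with the generators of $\F$ and coefficients in $\mathcal R$. Extend $\E_k$ and the $\hbar$-coefficients of $\D$ to it linearly. Let $\fm$ be the kernel of the evaluation at $A^*$, with $\fm^L=\F_0$ for $L\leq0$. The entries of $\chi=A-A^*$ generate $\fm$ as a right ideal, so $\fm^L$ is spanned by the products $\chi_{ij}u$ with $u\in\fm^{L-1}$.

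Since $\D$ is a homomorphism and is the identity at $\hbar=0$, its $\hbar^r$-coefficient lowers the power of $\fm$ by at most $r$. With $\Theta^0=\Theta|_{v=1}$, equation \eqref{SD} becomes, for $u\in\fm^{L-1}$,
\begin{align}\label{SDk}
\E_k[\chi_{ij}u]=\E_k\big[(\Theta^0_{ij}-A^*_{ij})u\big]+\sum_{r=1}^k\E_{k-r}[u_r],\qquad u_r\in\fm^{L-1-r}.
\end{align}
By \eqref{fix}, we have $\Theta^0_{ij}-A_{ij}^*\in\theta_j\fm$ and $\Theta^0-A^*\equiv\mathcal J\chi$ modulo $\fm^2$.

We first show by induction on $k$ that $\E_k[\fm^L]=0$ for $L>2k$. The last sum in \eqref{SDk} vanishes, because $L-1-r>2(k-r)$. The module $M=\E_k[\fm^L]\subset\Q(a)[[\theta]]$ thus satisfies $M\subset\sum_j\theta_jM$, so it is zero. For $k=0$, this is the assertion on $\E_0$.

Next we show $\E_k[\fm^L]\subset\mathcal R$, by induction on $k$ and descending induction on $L$. For $L\geq1$, \eqref{SDk} and the induction hypotheses say that $1-\mathcal J$ maps the vector $(\E_k[\chi_{ij}u])_{ij}$ to a vector with entries in $\mathcal R$. The matrix $1-\mathcal J$ is invertible over $\mathcal R$, which gives the claim. For $L=0$, use $\F_0=\mathcal R+\fm$ and $\E[1]=1$.
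\end{proof}

\subsection{Construction of the spectral curve}
Let $\K$ be the closure of $\beta$, with the blackboard framing $w$. Let $A^*(\theta)$ be the solution of \eqref{fix} with all $\theta_j=\theta$. Denote by $\beta^{(r)}$ the braid made of $r$ parallel copies of $\beta$, and give the variable $\theta_c$ to all strands of the $c^{\text{th}}$ copy. Let $\delta(\theta_1,\theta_2)$ be the determinant belonging to $\beta^{(2)}$.

\begin{proposition}\label{prop:rat}
In the framing $w$ and with $X=\theta^b$, we have $Y:=e^{W_{0,1}}=\mu^*_j(\theta)$ for every $j$. For $(g,n)\neq(0,1)$, the series $\hat W_{g,n}$ is a polynomial over $\Q(a)$ in
\begin{align}\label{gens}
\theta_i,\qquad A^*(\theta_i),\qquad 1/Y(\theta_i),\qquad 1/\delta(\theta_i,\theta_j),\qquad 1\leq i,j\leq n.
\end{align}
\end{proposition}
\begin{proof}
Call an entry of a matrix for $\beta^{(r)}$ \textit{mixed} if its row and column belong to different copies. Let $\mathfrak n$ be the ideal generated by the mixed entries of $A$. By Lemma~\ref{lem:tech}(3) and induction on the word, the mixed entries of all $A^{(k)}$ and of all partial products in \eqref{Rbeta} lie in $\mathfrak n$. Fix a set of copies. The same formulae show that, at $v=1$ and modulo $\mathfrak n^2$, a crossing which involves another copy only relabels the submatrices belonging to this set. Modulo $\mathfrak n^2$, the corresponding part of \eqref{fix} is therefore the equation for the braid with the other copies deleted.

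Applied to single copies, this shows that the solution for $\beta^{(r)}$ is the direct sum of the $A^*(\theta_c)$. Applied to pairs, it shows that $\mathcal J$ is block diagonal, with one block for each copy and one for each pair, and that these blocks are those of $\beta^{(2)}$. The ring $\mathcal R$ of $\beta^{(r)}$ is thus contained in the ring generated by \eqref{gens} with $n=r$. The latter is also closed under derivatives.

The trace forces the degree to be constant along each copy, and $\mathcal S^k$ has the character $s_{(k)}$. With $X_c=\theta_c^b$, we obtain
\begin{align*}
\Tr_{\mathcal H}(P\beta^{(r)})=\Psi(X_1,...,X_r):=\Big\langle\exp\sum_{k\geq1}\frac{p_k}k\big(X_1^k+...+X_r^k\big)\Big\rangle.
\end{align*}
For a strand $j$ of the first copy, $\E[\mu_j]=\Psi(qX_1,X_2,...,X_r)/\Psi(X_1,...,X_r)$. Hence
\begin{align}\label{dlog}
\hbar\partial_{x_1}\log\Psi=\frac{\hbar\partial_{x_1}}{e^{\hbar\partial_{x_1}}-1}\log\E[\mu_j].
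\end{align}
By Proposition~\ref{prop:SD}, the order $\hbar^0$ gives $W_{0,1}=\log\mu_j^*$, and all higher orders lie in $\mathcal R$.

Now identify the variables in \eqref{dlog} so that $\theta_i$ occurs $r_i\geq1$ times, for $i=1,...,n$. By \eqref{Wdef}, each order in $\hbar$ is a polynomial in $r_1,...,r_n$. By interpolation, its coefficients at every positive order in $\hbar$ are polynomials in \eqref{gens}. Applying $\partial_{x_2}...\partial_{x_n}$ to the coefficient of $\hbar^{2g-1+n}r_1^0r_2...r_n$ yields $\hat W_{g,n}$.
\end{proof}

It remains to pass from $\theta$ to $X$. For an invertible diagonal matrix $M$, Lemma~\ref{lem:tech}(3) gives $R_\beta(MAM^{-1})=MR_\beta(A)M_\beta^{-1}$, where $M_\beta$ is $M$ with its entries permuted by $\beta$. This permutation is a $b$-cycle. Hence there are integers $e_i$ such that $M=\diag(\varrho^{e_i})$ satisfies $M_\beta=\varrho M$ whenever $\varrho^b=1$. Uniqueness in \eqref{fix} implies $A^*(\varrho\theta)=MA^*(\theta)M^{-1}$. Therefore $\tilde A_{ij}:=\theta^{e_j-e_i}A^*_{ij}$ is an algebraic Laurent series in $X_w:=\theta^b$.

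\begin{definition}
Let $a\in\CC$ be transcendental. We define $\Sigma$ as the compact Riemann surface with function field $\CC(X_w,\tilde A_{ij})\subset\CC((X_w))$, and $o$ as the point given by this embedding.

The curve $\cP\subset\Sigma^2$ is the union of the closure of the image of $\{\delta=0\}$, its transpose, and the non-diagonal components of $\{X_w(z_1)=X_w(z_2)\}$.

The set $\cE$ consists of the zeros and poles of $X_w,Y,dX_w,dY$, the poles of $\tilde A$, and the points $z$ with $(z,z)\in\cP$.
\end{definition}
Since $\delta(0,0)=1$, the curve $\cP$ does not contain the diagonal, so $\cE$ is finite. Let $\Omega_n\subset\Sigma^n$ be defined by $z_i\notin\cE$ and $(z_i,z_j)\notin\cP$ for all $i,j$.

The series $\hat W_{g,n}$ is invariant under each $\theta_i\to\varrho\theta_i$. In the framing $w$ and for $(g,n)\neq(0,1)$, Proposition~\ref{prop:rat} thus shows that it is meromorphic on $\Sigma^n$ and holomorphic on $\Omega_n$.

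\subsection{Change of framing}
We use the functional relation twice, first backwards in the framing $w$ and then forwards in the framing $f$.

\begin{proposition}\label{prop:dual}
For $2g-2+n>0$, the dual correlator $W^\vee_{g,n}$ is meromorphic on $\Sigma^n$ and holomorphic on $\Omega_n$. For $(g,n)\neq(0,1)$, the coefficients of $G_{g,n}$ are meromorphic on $\Sigma^n$ and holomorphic on $\Omega_n$ away from the diagonals.
\end{proposition}
\begin{proof}
Take $f=w$. Outside $\cE$, both $x$ and $y$ are local coordinates, so $\xi'=-dx/dy$ is meromorphic on $\Sigma$ and holomorphic there. The function $W^\vee_{0,2}=\omega_{0,2}/(dy_1dy_2)$ is meromorphic, and its only singularity in $\Omega_2$ is the term $(y_1-y_2)^{-2}$ on the diagonal. The Taylor coefficients of its regular part along the diagonal are meromorphic on $\Sigma$ and holomorphic outside $\cE$.

We proceed by induction on $2g+n$. By \eqref{triang}, we can solve \eqref{xy} for $W^\vee_{g,n}$. This expresses it through $W_{g,n}$ and lower dual correlators by products, derivatives and identifications of variables. All expansions in $X$ then have coefficients in $\Q(a)$, so the identity remains valid for our complex value of $a$.

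Repeating a coordinate maps $\Omega_m$ into $\Omega_{m+1}$. Hence $W^\vee_{g,n}$ is meromorphic, and within $\Omega_n$ it can have poles only along the diagonals $z_i=z_j$. These are irreducible divisors through $(o,...,o)$, where $W^\vee_{g,n}$ is a power series for $n\geq2$. They are therefore not poles. The statement on $G_{g,n}$ follows from Definition~\ref{def:graph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:loop}(1)]
Put $X_0=X_w(aY)^w$. By Definition~\ref{def:dual}, we have $e^{-\xi}=X_0(aY)^{-f}$ in the framing $f$. This is a local coordinate at $o$, since $Y(o)=1$. The $G_{g,n}$ do not depend on $f$, and outside $\cE$ the operator $\hat O_i$ creates poles only at the zeros of $dx$. The claim thus follows from \eqref{xy} and Proposition~\ref{prop:dual}. For $2g-2+n>0$, poles along the diagonals are again excluded because $W_{g,n}$ is a power series.
\end{proof}

\section{Application to the loop equations}\label{Sec.loop}
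Let $\alpha$ be a simple zero of $dx$ with involution $\sigma$, and let $z_J=(z_2,...,z_n)$ be generic. The linear and quadratic loop equations state that the functions
\begin{align}\label{LLE}
\bar W_{g,n}(z,z_J):={}&W_{g,n}(z,z_J)+W_{g,n}(\sigma(z),z_J),\\\label{QLE}
V_{g,n}(z,z_J):={}&W_{g-1,n+1}(z,\sigma(z),z_J)\\\nonumber
&+\sum_{\substack{g_1+g_2=g\\J_1\uplus J_2=J}}W_{g_1,|J_1|+1}(z,z_{J_1})W_{g_2,|J_2|+1}(\sigma(z),z_{J_2})
\end{align}
are holomorphic at $z=\alpha$. We use the principle, due to \cite{ABDKS}, that they reflect the regularity of the dual correlators at $\alpha$.

\begin{proof}[Proof of Theorem~\ref{Thm:loop}(2)]
The case $(g,n)=(0,1)$ is clear. Let $\Xi$ be the span of the germs $\partial_x^m\big(\phi\,\frac{dy}{dx}\big)$, with $m\geq0$ and $\phi$ holomorphic at $\alpha$. For $F\in\Xi$, the sum $F(z)+F(\sigma(z))$ is holomorphic. Indeed, for $m=0$ it is $\sigma$-invariant with at most a simple pole, hence a holomorphic function of $x$, and $\partial_x$ preserves such functions.

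As $\alpha\notin\cE$, Proposition~\ref{prop:dual} shows that $G_{g,n}$ and $y_1G_{g,n}$ are holomorphic near $(\alpha,z_J)$. By Theorem~\ref{Thm:xy}, both $W_{g,n}$ and $\partial_{x_1}Q_{g,n}$ lie in $\Xi$ as functions of $z_1$. The first statement gives the linear loop equation. By the second, $Q_{g,n}(z,z_J)+Q_{g,n}(\sigma(z),z_J)$ is a meromorphic function of $x$ with holomorphic derivative, so it is holomorphic.

Next, consider
\begin{align*}
F(z,z'):=\sum_{\epsilon,\epsilon'=0}^1W_{g-1,n+1}(\sigma^\epsilon(z),\sigma^{\epsilon'}(z'),z_J)-\delta_{g,1}\delta_{n,1}\frac{2X(z)X(z')}{(X(z)-X(z'))^2}.
\end{align*}
It is holomorphic near $(\alpha,\alpha)$. For $(g,n)\neq(1,1)$, part (1) allows poles only along $z=\alpha$ and $z'=\alpha$, and the linear loop equation excludes these. For $(g,n)=(1,1)$, take a local coordinate with $x-x(\alpha)=\zeta^2$. Then $\omega_{0,2}-\frac{d\zeta\,d\zeta'}{(\zeta-\zeta')^2}$ is holomorphic. The symmetrisation of the double pole contributes $2/(x-x')^2$, which is the singular part of the subtracted term.

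Expanding the products, we finally get
\begin{align*}
2V_{g,n}(z,z_J)={}&F(z,z)+\sum_{\substack{g_1+g_2=g\\J_1\uplus J_2=J}}\bar W_{g_1,|J_1|+1}(z,z_{J_1})\bar W_{g_2,|J_2|+1}(z,z_{J_2})\\
&-Q_{g,n}(z,z_J)-Q_{g,n}(\sigma(z),z_J).
\end{align*}
The rhs is holomorphic, which is the quadratic loop equation.

For $2g-2+n>0$, let $V'_{g,n}$ be \eqref{QLE} without the two terms containing $W_{0,1}$. The two loop equations show that $(y(z)-y(\sigma(z)))W_{g,n}-V'_{g,n}$ is holomorphic. Since $dy(\alpha)\neq0$, the forms $W_{g,n}dx$ and $V'_{g,n}dx/(y(z)-y(\sigma(z)))$ have the same principal part at $\alpha$. The second form is odd under $\sigma$, so the residue in \eqref{TR} reproduces its principal part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:loop}(3)]
The meromorphic function $h=d\log X_0/dy$ has a pole at $o$, so it is not constant, and $dx=(h-f)\,dy$. Exclude the finitely many $f$ which are critical values of $h$ or values of $h$ on $\cE$. A zero of $dx$ which is not a zero of $dy$ is then a simple zero of $h-f$ outside $\cE$, hence a simple zero of $dx$.
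\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:tech}}\label{AppA}
Let $c_{M,M'}$ be the braiding in which $M$ passes over $M'$, and let $c=c_{V,V}$. We have $c-c^{-1}=v-v^{-1}$, and $c$ acts on $\mathcal S^2$ by $v$. The partial quantum traces of $c^{\pm1}$ and of the identity are $a^{\pm1}$ and $\frac{a-a^{-1}}{v-v^{-1}}$. On $\mathcal S^k\otimes V$, the following two identities hold:
\begin{align}\label{A1}
\sd\sm&=q-1+v\,(\sm\otimes1)(1\otimes c)(\sd\otimes1),\\\label{A2}
c_{V,\mathcal S}\,c_{\mathcal S,V}&=q^{-1}(1+\sd\sm).
\end{align}
The first is the usual recursion for the symmetrisers of the Hecke algebra. In the second, both sides act by $q^k$ on the summand $(k+1)$ and by $q^{-1}$ on the summand $(k,1)$. Below, $c$ always acts on the last two factors $V$.

\textit{Part (1).} Naturality of the braiding and \eqref{A1} give
\begin{align}\label{A3}
\sd_l\sm_i=\begin{cases}(\sm_i\otimes1)\,c^{\sgn(i-l)}(\sd_l\otimes1),&l\neq i,\\v\,(\sm_i\otimes1)\,c\,(\sd_i\otimes1)+q-1,&l=i.\end{cases}
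\end{align}
Indeed, for $l<i$ the outgoing copy of $V$ slides over the vertex $\sm$ and then crosses over the incoming copy. For $l>i$, the incoming copy slides over the vertex $\sd$. Taking the partial trace of \eqref{A3} yields $\check A_{il}$.

\textit{Part (2).} Put $D_{lj}=(\sd_l\otimes1)\sd_j$. The same sliding gives $D_{jl}=cD_{lj}$ for $l<j$, while $cD_{jj}=vD_{jj}$. In all cases, $c^{\pm1}D_{lj}-D_{jl}$ is therefore $(v-1)$ times a $\Z[v^{\pm1}]$-linear combination of $D_{lj}$ and $D_{jl}$. Multiply \eqref{A3} by $\sd_j$ from the right. This shows that $\sd_lA_{ij}-(A_{ij}\otimes1)\sd_l$ is $(v-1)$ times a linear combination of
\begin{align*}
(A_{ij}\otimes1)\sd_l,\qquad(A_{il}\otimes1)\sd_j,\qquad\sd_j.
\end{align*}
We use this to define $\D(A_{ij})$ for $i\neq j$, and we put $\D_{lp}(\mu_i)=\delta_{lp}q^{\delta_{il}}\mu_i$. The latter matrices are invertible, so $\D$ extends to a homomorphism on $\F$. Both required properties hold for the generators and are preserved by products.

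\textit{Part (3).} By naturality, $\sd_j$ and $\sm_j$ commute with $\beta_p$ for $j\neq p,p+1$. It suffices to treat two strands and $\gamma=c_{\mathcal S,\mathcal S}$. A vertex on the over-strand slides through the crossing:
\begin{align*}
\sd_2\gamma=(\gamma\otimes1)\sd_1,\qquad\sm_2(\gamma\otimes1)=\gamma\sm_1.
\end{align*}
When a vertex on the under-strand slides through, its copy of $V$ winds once around the over-strand. By \eqref{A2}, this gives
\begin{align*}
\sd_1\gamma=q^{-1}(\gamma\otimes1)(1+\sd_1\sm_1)\sd_2,\qquad\gamma\sm_2=q^{-1}\sm_1(\gamma\otimes1)(1+\sd_1\sm_1).
\end{align*}
Together with $(1+\sd_1\sm_1)^{-1}=1-\sd_1\mu_1^{-1}\sm_1$, these are the formulae for $R_\gamma$ and $L_\gamma$. Multiplying out in $\F$, we find
\begin{align*}
L_\gamma AR_\gamma=\begin{pmatrix}A_{22}&qA_{21}\mu_1^{-1}\\q^{-1}\mu_1A_{12}&A_{11}\end{pmatrix},
\end{align*}
which acts on $\mathcal H$ as $\gamma^{-1}A\gamma$. Hence $\gamma A_{12}\gamma^{-1}=q\mu_2^{-1}A_{21}$ and $\gamma(qA_{21}\mu_1^{-1})\gamma^{-1}=A_{12}$. The matrices for $\gamma^{-1}$ are $(\gamma R_\gamma\gamma^{-1})^{-1}$ and $(\gamma L_\gamma\gamma^{-1})^{-1}$, which are the stated ones. Multiplying them out in the same way shows that they also exchange $A_{11}$ and $A_{22}$.\qed

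\end{document}
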